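# Exact asymptotics of the functional Bahadur representation in smoothing spline models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines the size of the remainder in the functional Bahadur representation of Shang and Cheng [*Ann. Statist.* **41** (2013) 2608–2638], and the range in which the representation holds. Let $m$ be the penalty order and $h$ the bandwidth. We obtain four results. (i) The remainder obeys a bound without logarithmic factors, simultaneously over all bandwidths with $h\to0$ and $nh\to\infty$. No eigenfunction condition or preliminary convergence rate is assumed. (ii) In the absence of oversmoothing, the norm of the remainder multiplied by $nh$ converges to an explicit positive constant, again uniformly in $h$. For quantile smoothing splines with $m\ge2$ the factor is $(nh)^{3/4}$. (iii) The condition $nh\to\infty$ is necessary in every model. (iv) Validity over the whole range follows from a moment of order $4m+1$ for the score, and this order cannot be lowered in general. With fewer moments we find the critical bandwidth exponent.

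*Key words and phrases:* Bahadur–Kiefer theory, functional Bahadur representation, moment condition, smoothing spline, uniformity in bandwidth.

## 1. Introduction

A penalized likelihood estimate is defined implicitly, and inference about it usually starts from a linear approximation. For smoothing splines the standard approximation is the functional Bahadur representation (FBR) of Shang and Cheng [15], on which their confidence sets and likelihood ratio tests rest. This article studies how accurate the approximation is and when it breaks down.

As an illustration, take normal or logistic regression with true function $g_0$, penalty order $m$ and smoothing parameter $\lambda=h^{2m}$. Let $R_h$ be the difference between the estimation error and the penalized score, and put $r_n=(nh)^{-1/2}+h^m$. Theorem 3.4 of [15] states that, in the natural Sobolev norm,
$$
\|R_h\|=O_P\big\{h^{-1+1/(4m)}(nh)^{-1/2}r_n\log n\sqrt{\log\log n}+C_\ell h^{-1/2}r_n^2\big\},\tag{1.1}
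$$
where $C_\ell$ is a model constant. That theorem assumes a deterministic $h$ with $nh^2\to\infty$, uniformly bounded eigenfunctions, and convergence of the estimate at rate $r_n$. For cubic splines with $h=n^{-1/5}$, the bound is $n^{-5/8}$ up to logarithms. We show that the true order is $n^{-4/5}$ when $g_0''\in L_4$, and we find the constant. The relation of this result to (1.1) is analogous to that of Kiefer's theorem [11] to the original representation of Bahadur [1].

Linearizations of smoothing spline M-estimates go back to Cox [6] and Shang [14], and the FBR has been extended to partially linear and ANOVA models [4, 5]. Kalogridis [10] obtained convergence rates for nonsmooth criteria. The closest bound we know is due to Eggermont and LaRiccia [7] and concerns least squares. With $p>2$ conditional moments, they bound the noise part of the remainder almost surely by a multiple of $(nh)^{-1}\{\log(1/h)\vee\log\log n\}$, uniformly over $h\gtrsim(\log n/n)^{1-2/p}$. Spokoiny [17] gave general expansions of penalized likelihood estimates in terms of the norm of the third derivative of the criterion. For splines this norm is typically of order $h^{-1/2}$, which leads back to the second term of (1.1). For local polynomial and partitioning estimates, remainder bounds of orders $(nh)^{-1}$ and $(nh)^{-3/4}$ are known up to logarithms [3, 8, 12].

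Our main results are a uniform bound (Theorem 3.2) and an exact limit (Theorem 3.4). They apply to concave criteria, smooth or not, and allow $nh$ to diverge arbitrarily slowly. Being uniform in $h$, they cover any data-driven bandwidth that stays in the stated range. Section 4 shows that the conditions on $nh$ and on moments are optimal. In particular, the exponent in the condition $nh^2\to\infty$ of [15] is the correct one if the score has only two moments.

When $nh=o(\log n)$, some windows of width $h$ contain no observations, so the empirical Hessian is not close to its mean. We therefore argue locally, showing that a large error forces atypical data in a nearby window whose width depends on the size of the error. The argument borrows two devices from elliptic equations: Caccioppoli's inequality and a doubling argument as in [13]. The exact constant comes from a Gaussian limit of the estimating equation around a randomly chosen point.

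Section 2 gives the notation and assumptions. Section 3 presents the representation and its exact remainder, and Section 4 treats optimality. Section 5 contains three examples. All proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Notation and assumptions

Let $(Y_i,Z_i)$, $i\le n$, be independent copies of $(Y,Z)$, with $Z\in\mathbb I=[0,1]$. Fix an integer $m\ge1$. Let $\mathcal H$ be the Sobolev space $H^m(\mathbb I)$ or its periodic subspace, let $g_0\in\mathcal H$, and put $J(f,v)=\int_{\mathbb I}f^{(m)}v^{(m)}$. The criterion $\ell(y;\cdot)$ is finite and concave on $\mathbb R$. The estimate $\widehat g_{n,\lambda}$ is any maximizer over $\mathcal H$ of
$$
\ell_{n,\lambda}(g)=\frac1n\sum_{i=1}^n\ell(Y_i;g(Z_i))-\frac\lambda2J(g,g),\qquad\lambda=h^{2m}.
$$
Let $\psi(t)$ be the right derivative of $t\mapsto\ell(Y;g_0(Z)+t)$. It is nonincreasing. The score is $\epsilon=\psi(0)$, and $\psi_i,\epsilon_i$ refer to the $i$th observation.

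**Assumption B.1.** There are a function $I$ and constants $\delta\in(0,1]$, $C_\ell\ge0$ and $\alpha\in(1/(2m),1]$ such that the following hold for all $z\in\mathbb I$ and $|t|,|t'|\le\delta$.

(a) $Z$ has a density $\pi$, and $\pi$ and $I$ are bounded away from zero and infinity.

(b) $E(\epsilon^2\mid Z=z)\le C$ and $|E\{\psi(t)\mid Z=z\}+I(z)t|\le C_\ell t^2$.

(c) For every $q\ge2$, $E\{|\psi(t)-\psi(t')|^q\mid Z=z\}\le C_q|t-t'|^{2\alpha}$.

Given the bounds on $\pi$, Assumption A.1 of [15] implies B.1 with $\alpha=1$, by Taylor's formula. The same bounds on $\pi$, together with smoothness, are used in [15] to verify the eigenfunction condition. Quantile regression has $\alpha=1/2$, so it is covered for $m\ge2$ but not for $m=1$.

### 2.2. Reproducing kernel Hilbert space

Put $w=\pi I$ and $V(f,v)=\int wfv$. As in [15], equip $\mathcal H$ with the inner product $\langle f,v\rangle=V(f,v)+\lambda J(f,v)$ and its norm $\|\cdot\|$. Define $K_z$ and $W_\lambda$ by $\langle K_z,v\rangle=v(z)$ and $\langle W_\lambda f,v\rangle=\lambda J(f,v)$. The penalized score and the remainder are
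$$
S_{n,\lambda}(g_0)=\frac1n\sum_{i=1}^n\epsilon_iK_{Z_i}-W_\lambda g_0,\qquad R_h=\widehat g_{n,\lambda}-g_0-S_{n,\lambda}(g_0).
$$
The Sobolev inequality gives $\|K_z\|^2\le C/h$. Hence $E\|S_{n,\lambda}(g_0)\|^2\le C\{(nh)^{-1}+\lambda J(g_0,g_0)\}$.

## 3. Functional Bahadur representation

Throughout this section $\mathcal A_n=[h_{1n},h_{2n}]$ is any deterministic range with
$$
nh_{1n}\to\infty,\qquad h_{2n}\to0.
$$
Suprema over $h$ also run over all maximizers. Outer probability is understood where needed.

### 3.1. A representation uniform in the bandwidth

We begin with existence and a crude bound.

**Proposition 3.1.** *Under Assumption B.1, with probability tending to one a maximizer exists for every $h\le h_{2n}$. Moreover, $\sup_{h\le h_{2n}}\lambda\|\widehat g_{n,\lambda}-g_0\|_{\sup}=o_P(1)$.*

Set $s=m$ if $g_0^{(m)}\in L_4(\mathbb I)$, and $s=m-1/4$ otherwise. Define
$$
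r_h=(nh)^{-1/2}+h^s,\qquad b_h=(nh)^{-1/2}r_h^\alpha+C_\ell r_h^2,
$$
$$
\Delta_h^2=h\sum_{i=1}^n\Big\{\Big|\frac{\epsilon_i}{nh}\Big|^4+\Big|\frac{\epsilon_i}{nh}\Big|^{4m+1}\Big\}.
$$

**Theorem 3.2 (Uniform FBR).** *Under Assumption B.1 there is a constant $C$ such that*
$$
P\big\{\|R_h\|\le C(b_h+\Delta_h)\ \text{for all }h\in\mathcal A_n\big\}\to1.
$$
*If $E|\epsilon|^{4m+1}<\infty$, the term $\Delta_h$ may be omitted.*

For a smooth criterion with this moment and $s=m$, the bound is $r_n^2$, the square of the estimation rate, as in a parametric model.

The theorem also contains (1.1) for the designs considered here. Indeed, two moments give $\max_i|\epsilon_i|=o_P(n^{1/2})$. So $\Delta_h=o_P\{h^{-1/2}(nh)^{-1}\}$ when $nh^2\to\infty$, and for $\alpha=1$ both $b_h$ and $\Delta_h$ are dominated by the rate in (1.1).

For intermediate moments, put
$$
\theta_p=\frac{4m+1-p}{p(4m-1)},\qquad2\le p\le4m+1.
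$$
Thus $\theta_2=1/2$ and $\theta_{4m+1}=0$.

**Corollary 3.3.** *Suppose that Assumption B.1 holds, $E|\epsilon|^p<\infty$ and $n^{\theta_p}=O(nh_{1n})$. Then*
$$
\sup_{h\in\mathcal A_n}\frac{\|R_h\|}{(nh)^{-1/2}+h^m}=o_P(1).
$$

In particular, the convergence rate assumed in [15] is now a consequence.

### 3.2. Exact behavior of the remainder

An exact limit requires the local moments in Assumption B.1 to converge.

**Assumption B.2.** The functions $\pi$, $I$ and $\sigma^2(z)=E(\epsilon^2\mid Z=z)$ are continuous. There are continuous functions $\tau,\gamma,\mu$, with $\gamma=\mu=0$ if $\alpha<1$, such that, uniformly in $z$ as $t,t'\to0$,
$$
\begin{aligned}
E[\{\psi(t)-\psi(t')\}^2\mid Z=z]&=\tau(z)|t-t'|^{2\alpha}+o(|t|^{2\alpha}+|t'|^{2\alpha}),\\
E[\epsilon\{\psi(t)-\epsilon\}\mid Z=z]&=\gamma(z)t+o(|t|^\alpha),\\
E\{\psi(t)\mid Z=z\}&=-I(z)t+\mu(z)t^2/2+o(|t|^{1+\alpha}),\\
E\{|\psi(t)-\epsilon|^3\mid Z=z\}&=o(|t|^{3\alpha-1}).
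\end{aligned}
$$

For a smooth criterion, $\tau$, $\gamma$ and $\mu$ are the conditional means of $\ddot\ell_a^{\,2}$, $\dot\ell_a\ddot\ell_a$ and $\ell_a'''$ at $g_0$. The last condition is automatic if $\alpha<1$, and also under Assumption A.1 of [15].

Let $k_z$ be the function on $\mathbb R$ with
$$
\int k_z(x)e^{-i\omega x}\,dx=\{w(z)+\omega^{2m}\}^{-1}.
$$
It is a rescaling of Silverman's kernel [16]. Put $\Sigma_z=\pi(z)\sigma^2(z)\,k_z*k_z$, and let $\zeta\sim N(0,1)$. Suppressing $z$ on the right, define
$$
\begin{aligned}
\kappa_z^2={}&\pi\tau\,k(0)\,\Sigma(0)^\alpha E|\zeta|^{2\alpha}+\frac{\pi^2}{w}\Big\{\gamma k(0)+\frac\mu2\Sigma(0)\Big\}^2\\
&+\pi^2\int_{\mathbb R}k\Big(\gamma^2k^2+2\gamma\mu k\Sigma+\frac{\mu^2}2\Sigma^2\Big)dx.
\end{aligned}\tag{3.1}
$$

**Theorem 3.4 (Exact remainder).** *Suppose that Assumptions B.1 and B.2 hold, $E|\epsilon|^{4m+1}<\infty$ and $nh_{2n}^{2s+1}=O(1)$. Let $\kappa^2=\int_0^1\kappa_z^2\,dz$. Then*
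$$
\sup_{h\in\mathcal A_n}\Big|(nh)^{(1+\alpha)/2}\|R_h\|-\kappa\Big|=o_P(1).
$$
*The constant $\kappa$ is positive unless $\tau\sigma^2\equiv0$.*

When $\alpha=1$, Jensen's inequality gives $\tau\ge I^2$. The remainder then has exact order $(nh)^{-1}$ whenever the score is nondegenerate. For $s=m$ the range includes the optimal bandwidths for estimation and for testing, for every $m\ge1$. We do not claim an exact constant under oversmoothing.

**Remark 3.1.** The pointwise limit theory of [15] requires the remainder to be $o_P(n^{-1/2})$. For $h=n^{-d}$, the bound (1.1) can deliver this only if $d<2m/(8m-1)$. In the setting of Theorem 3.4 with $\alpha=1$ and $\kappa>0$, it holds if and only if $nh^2\to\infty$.

## 4. Optimality of the conditions

We first show that the range of bandwidths cannot be extended downward in any model.

**Theorem 4.1.** *Suppose that Assumption B.1 holds, $E\epsilon^2>0$, and $h$ is a deterministic sequence with $nh=O(1)$. Then $\|S_{n,\lambda}(g_0)\|=O_P\{(nh)^{-1/2}\}$, while $(nh)^{1/2}\|R_h\|$ is bounded away from zero in probability.*

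The exponent $4m+1$ has a simple origin. If the criterion pulls back with bounded force, a single large score $\epsilon_i$ can be balanced only by a window of width about $|\epsilon_i|/n$. On this window the fit moves by about $|\epsilon_i/(nh)|^{2m}$. This contributes $h|\epsilon_i/(nh)|^{4m+1}$ to the squared error. The next theorem makes this precise for a logistic-type quasi-likelihood that satisfies the model assumptions of [15], as well as B.1 and B.2.

**Theorem 4.2.** *Let $\ell(y;a)=ya-\log\cosh a$ and $g_0=0$. Let $Z$ be uniform, and let $Y=\epsilon$ be independent of $Z$ with mean zero and variance one. For deterministic $h\to0$ with $nh\to\infty$,*
$$
h\sum_{i=1}^n\Big|\frac{\epsilon_i}{nh}\Big|^{4m+1}=O_P\{\|R_h\|^2+(nh)^{-1}\}.\tag{4.1}
$$
*Consequently:*

(i) *If $E|\epsilon|^{4m+1}=\infty$, there is such a sequence $h$ for which $\|R_h\|\to\infty$ in probability.*

(ii) *If $2\le p<4m+1$ and $0<\theta<\theta_p$, there is a law with $E|\epsilon|^p<\infty$ for which $(nh)^{1/2}\|R_h\|\to\infty$ in probability when $nh=n^\theta$.*

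In this model the FBR therefore holds over the whole range if and only if $E|\epsilon|^{4m+1}<\infty$. The exponent in Corollary 3.3 is also the best possible under B.1, although particular criteria may need fewer moments.

## 5. Examples

We take $m=2$ and $g_0''\in L_4$. Then $k_z(0)=w^{-3/4}/\sqrt8$ and $\int k_z^2=3w^{-7/4}/(8\sqrt2)$. The limits below hold in probability, uniformly over $h_{1n}\le h\le Cn^{-1/5}$.

**Example 5.1 ($L_2$ regression).** Let $\ell(y;a)=-(y-a)^2/2$ and let $Z$ be uniform. Suppose the errors are independent of $Z$, with mean zero, variance $\sigma^2$ and a finite ninth moment. Then $I=\tau=1$ and $\gamma=\mu=0$, so
$$
nh\|R_h\|\to\sigma\sqrt{3/32}.
$$

**Example 5.2 (Logistic regression).** Let $\pi$ be continuous and positive, and write $p_0=e^{g_0}/(1+e^{g_0})$. Then $I=\sigma^2=p_0(1-p_0)$, $\tau=I^2$, $\gamma=0$ and $\mu=-I(1-2p_0)$. All assumptions hold, and $nh\|R_h\|\to\kappa>0$. For a uniform design and $g_0=0$, we get $\kappa=\sqrt3/8$.

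**Example 5.3 (Quantile regression).** Let $-\ell$ be the check loss at level $q$, and let $\pi$ be continuous and positive. Suppose that $Y-g_0(Z)$ has conditional $q$-quantile zero and a conditional density $f(t\mid z)$ that is Lipschitz in $t$, uniformly in $z$. Suppose also that $f(0\mid\cdot)$ is continuous and positive. Then $\alpha=1/2$, $I=\tau=f(0\mid\cdot)$ and $\sigma^2=q(1-q)$. With no moment condition on $Y$,
$$
(nh)^{3/2}\|R_h\|^2\to E|\zeta|\int_0^1w(z)k_z(0)\Sigma_z(0)^{1/2}\,dz.
$$

## Appendix: Proofs

Write $u=\widehat g_{n,\lambda}-g_0$, $R=R_h$ and $B(z,\varrho)=\{z'\in\mathbb I:|z'-z|\le\varrho\}$. In the periodic case, intervals and distances are taken on the circle. Constants $c,C$ do not depend on $n$, $h$ or $z$. Decrease $\delta$ so that $C_\ell\delta\le\inf I/2$.

On an interval $B$ of length $l$ we use the Sobolev inequality
$$
l^j\sup_B|f^{(j)}|\le C\big\{l^{-1/2}\|f\|_{L_2(B)}+l^{m-1/2}\|f^{(m)}\|_{L_2(B)}\big\},\qquad j<m.\tag{A.1}
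$$
Let $M(B)$ be the maximum of $|\sum_{Z_i\in B'}\epsilon_i|$ over subintervals $B'\subset B$. Summation by parts gives
$$
\Big|\sum_{Z_i\in B}\epsilon_iv(Z_i)\Big|\le M(B)\Big(\sup_B|v|+\int_B|v'|\Big).\tag{A.2}
$$
By the subdifferential sum rule, a maximizer has supergradients $\widehat\psi_i\in[\psi_i(u(Z_i)),\psi_i(u(Z_i)-)]$ such that, for all $v\in\mathcal H$,
$$
\lambda J(u,v)+\frac1n\sum_i(\epsilon_i-\widehat\psi_i)v(Z_i)=\frac1n\sum_i\epsilon_iv(Z_i)-\lambda J(g_0,v).\tag{A.3}
$$
Equivalently,
$$
\langle R,v\rangle=\frac1n\sum_i(\widehat\psi_i-\epsilon_i)v(Z_i)+V(u,v).\tag{A.4}
$$
Concavity gives $(\epsilon_i-\widehat\psi_i)u(Z_i)\ge0$ for every $i$.

### A.1. Probability bounds and proof of Proposition 3.1

Let $Q$ be a dyadic interval and $t\in\{\delta2^{-j}:j\ge0\}$. Call $(Q,t)$ *deficient* if, for at least one choice of sign,
$$
\sum_{Z_i\in Q}|\psi_i(\pm t)-\epsilon_i|<c_1n|Q|t.
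$$
By B.1(a), (b) and monotonicity, we can fix $c_1>0$ so that the right side is at most half the mean of the left. Put $j_0=4m+10$ and
$$
X(B)=(n|B|)^{-1/2}\Big\{M(B)-j_0\max_{Z_i\in B}|\epsilon_i|\Big\}_+,
$$
where an empty maximum is zero.

**Lemma A.1.** *The pair $(Q,t)$ is deficient with probability at most $2\exp(-cn|Q|t^2)$. If $n|B|\ge1$, then $P\{X(B)>x\}\le Cx^{-2j_0}$.*

*Proof.* For i.i.d. nonnegative $U_i$, the inequality $e^{-x}\le1-x+x^2/2$ and Chernoff's method give
$$
P\Big(\sum U_i\le nEU/2\Big)\le\exp\{-n(EU)^2/(8EU^2)\}.
$$
Here $EU\ge c|Q|t$ and $EU^2\le C|Q|$, which proves the first claim.

For the second, condition on the design and order the $n_B$ points of $B$. Cut the sequence of partial sums each time its range since the previous cut exceeds $x$. By Kolmogorov's inequality, each further cut has conditional probability at most $Cn_B/x^2$. The range within a block is at most $x+\max_{Z_i\in B}|\epsilon_i|$. So the event $M(B)>j_0(x+\max_{Z_i\in B}|\epsilon_i|)$ requires $j_0$ cuts, and has conditional probability at most $(Cn_B/x^2)^{j_0}$. Finally, $En_B^{j_0}\le C(n|B|)^{j_0}$. ∎

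A random field $X(z)$ is *local at scale $b$* if it depends only on the observations with $|Z_i-z|\le Lb$, for a fixed $L$.

**Lemma A.2.** *Let $\mathcal G$ be a countable set of positive numbers with finite sum. For $b\in\mathcal G\cap[h_{1n},2h_{2n}]$, let $X_{n,b}$ be local at scale $b$, with a common $L$ and $EX_{n,b}(z)^2\le C$. Then*
$$
\max_b\Big|\int_{\mathbb I}\{X_{n,b}(z)-EX_{n,b}(z)\}\,dz\Big|=o_P(1).
$$

*Proof.* Let $B,B'$ be disjoint intervals of probabilities $p,p'$. Let $f,f'$ be functions of one observation that vanish when $Z\notin B$ and $Z\notin B'$, respectively. Then $\operatorname{Cov}(f,f')=-Ef\,Ef'$ and $(Ef)^2\le p(1-p)^{-1}\operatorname{Var}f$. Thus the observation censored outside $B$ and the observation censored outside $B'$ have maximal correlation at most $\{pp'/[(1-p)(1-p')]\}^{1/2}$.

Maximal correlation is unchanged on passing from one pair to $n$ independent copies [19]. Hence $|\operatorname{Cov}\{X_{n,b}(z),X_{n,b}(z')\}|\le Cb$ when $|z-z'|>2Lb$. The integral therefore has variance at most $Cb$. Sum Chebyshev's inequality over $b\le2h_{2n}$. ∎

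**Proof of Proposition 3.1.** Let $g_0+u$ maximize $\ell_{n,\lambda}$ over a closed ball centered at $g_0$. Such a point exists by concavity, continuity and weak compactness. Put $A=\|u\|_{\sup}$ and $\Gamma=J(u,u)^{1/2}$. The left derivative of $t\mapsto\ell_{n,\lambda}(g_0+tu)$ at $1$ is nonnegative. With $\widehat\psi_i$ the corresponding one-sided derivatives, (A.1) and (A.2) give
$$
\lambda\Gamma^2+\frac1n\sum_i(\epsilon_i-\widehat\psi_i)u(Z_i)\le\omega_n(A+\Gamma),
$$
where $\omega_n=C\{M(\mathbb I)/n+h_{2n}^{2m}\}=o_P(1)$.

If $A<\Gamma$, this gives $\Gamma\le2\omega_n/\lambda$. If $\Gamma\le A$ and $A>\delta$, then $\|u'\|_{L_2}\le CA$. So $u$ has constant sign and $|u|\ge A/2$ on a dyadic interval $Q$ of a fixed length. With probability tending to one, none of the finitely many pairs $(Q,\delta/4)$ is deficient. Then $cA\le2\omega_nA$, which is impossible for small $\omega_n$.

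Hence $\max(A,\Gamma)\le\delta+2\omega_n/\lambda$, on an event that depends neither on $h$ nor on the radius of the ball. For a large radius the maximizer is interior, and so global. Every global maximizer satisfies the same bound. ∎

### A.2. Local control of the estimate

**Lemma A.3 (Energy inequality).** *Let $B=B(z,\varrho)$ with $\varrho\le1/4$. Put $\Theta=(\varrho/h)^{2m}$ and $G(B)^2=\varrho^{2m-1}\int_B|g_0^{(m)}|^2$. With $C$ depending only on $m$,*
$$
\begin{aligned}
\varrho^{2m-1}\int_{B(z,\varrho/2)}|u^{(m)}|^2&+\frac{\Theta}{n\varrho}\sum_{Z_i\in B(z,\varrho/2)}(\epsilon_i-\widehat\psi_i)u(Z_i)\\
&\le C\Big\{\sup_Bu^2+\Big(\frac{\Theta M(B)}{n\varrho}\Big)^2+G(B)^2\Big\}.
\end{aligned}
$$

*Proof.* Measure length in units of $\varrho$. Take a smooth cutoff $0\le\eta\le1$ that equals one within distance $1/2$ of $z$ and zero beyond distance $1$. Put $A=\sup_B|u|$ and $\Gamma^2=\int\eta^{4m}|u^{(m)}|^2$.

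Let $\varepsilon$ be small. Each $x$ with $\eta(x)>0$ is an endpoint of an interval in $B$ of length $\varepsilon\eta(x)^2$ on which $\eta\ge\eta(x)/2$. Applying (A.1) there gives
$$
\eta^{m+j}|u^{(j)}|\le C\varepsilon^{1/2}\Gamma+C_\varepsilon A,\qquad j<m.
$$
For $v=\eta^{4m}u$, Leibniz's rule now yields
$$
v^{(m)}=\eta^{2m}\{\eta^{2m}u^{(m)}+O(\varepsilon^{1/2}\Gamma+C_\varepsilon A)\}.
$$
Fixing $\varepsilon$ small, we obtain
$$
\int u^{(m)}v^{(m)}\ge\Gamma^2/2-CA^2,\qquad\sup|v|+\int|v'|+\|v^{(m)}\|_{L_2}\le C(A+\Gamma).
$$
Insert $v$ in (A.3) and multiply by $\varrho^{2m-1}/\lambda$. By (A.2), the right side is at most $C(A+\Gamma)\{\Theta M(B)/(n\varrho)+G(B)\}$. Every term of the sum on the left is nonnegative, and Young's inequality finishes the proof. ∎

For a large constant $K_0\ge1$, define
$$
\varrho(A)=h\{K_0\max(1,A/\delta)\}^{1/(2m)}.
$$
Call $z$ a *peak of height $A>0$* if $|u(z)|=A$ and $|u|\le2A$ on $B(z,\varrho(A))$.

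**Lemma A.4.** *There are constants $c_0,K_0$ with the following property. Let $z$ be a peak of height $A$ with $\varrho=\varrho(A)\le1/4$. Put $B=B(z,\varrho)$ and $a=\min(A,\delta)$. Then at least one of the following holds:*

(i) $M(B)>n\varrho a/K_0$;

(ii) $G(B)>A$;

(iii) *some $(Q,t)$ with $Q\subset B$, $|Q|\ge c_0\varrho$ and $a/8<t\le a/4$ is deficient.*

*Proof.* Here $\Theta=K_0A/a$. If (i) and (ii) fail, the right side in Lemma A.3 is at most $6CA^2$. By (A.1), $\varrho\int_{B(z,\varrho/2)}|u'|^2\le C'A^2$. Thus $u$ has constant sign and $|u|\ge A/2$ on a dyadic $Q\subset B(z,\varrho/2)$ with $|Q|\ge c_0\varrho$, where $c_0$ depends only on $m$.

If (iii) also fails, monotonicity of the $\psi_i$ shows that the second term on the left in Lemma A.3 is at least
$$
\frac{\Theta}{n\varrho}\cdot\frac A2\cdot c_1nc_0\varrho\,\frac a8=\frac{K_0c_0c_1}{16}A^2.
$$
This is a contradiction for $K_0$ large. ∎

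Fix $\varrho_0\le1/16$ with $\varrho_0^{2m-1}J(g_0,g_0)\le\delta^2$. By Proposition 3.1, the event $\mathcal E_n$ that maximizers exist and $\varrho(\|u\|_{\sup})\le\varrho_0$ for all $h\le h_{2n}$ has probability tending to one.

For $h\in\mathcal A_n$, let $\bar h$ be the power of $2$ with $h\le\bar h<2h$. Put $N=n\bar h$, $r=r_{\bar h}$ and $B_z=B(z,\bar h)$. Define the local norm
$$
|f|_z^2=\sup_{B_z}f^2+\bar h^{2m-1}\int_{B_z}|f^{(m)}|^2.
$$
With $B_z^+=B(z,(K_0^{1/(2m)}+3)\bar h)$, set
$$
e(z)=N^{-1}\max_{Z_i\in B_z^+}|\epsilon_i|,\qquad\beta(z)^2=\bar h^{2m-1}\int_{B_z^+}|g_0^{(m)}|^2.
$$
Finally, with $c_*=K_0^{-1/(2m)}\log2$, let
$$
\mathcal Tx(z)=\bar h^{-1}\int_{\mathbb I}\exp(-c_*|z-z'|/\bar h)\,x(z')\,dz'.
$$
We have $c\le\mathcal T1\le C$, and $\mathcal T$ is bounded on each $L_q(\mathbb I)$ uniformly in $\bar h$.

**Lemma A.5 (Envelope).** *For each $\bar h$ there are a local field $X\ge1$ with $EX(z)^{18}\le C$ and a field $D\ge0$ such that, on $\mathcal E_n$, for all $h\in\mathcal A_n$ and all $z$,*
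$$
|u|_z+M(B_z)/N+\beta(z)\le U(z):=C\{\mathcal T(N^{-1/2}X+e+\beta)+D\}(z).\tag{A.5}
$$
*Moreover,*
$$
\int D^2\le C\bar h\sum_i|\epsilon_i/N|^{4m+1}+D'_{\bar h},\qquad\max_{\bar h}N^4D'_{\bar h}=o_P(1).\tag{A.6}
$$

*Proof.* Start at a point $z$ with $u(z)\ne0$. If the current point has height $A$ and is not a peak, continuity gives a point within distance $\varrho(A)$ of height exactly $2A$. Move there. Since $u$ is bounded, after some number $l$ of moves we reach a peak $z^*$ of height $A=2^l|u(z)|$, and $|z-z^*|\le l\varrho(A)$. Hence
$$
|u(z)|\le A\,2^{-|z-z^*|/\varrho(A)}.\tag{A.7}
$$

*Peaks with $A\le\delta$.* Let $t(z')$ be the largest $t$ for which some $(Q,t)$ with $Q\subset B_{z'}^+$ and $|Q|\ge c_0\bar h/2$ is deficient, or zero if there is none. The number of such $Q$ is bounded. By Lemma A.1, the local field
$$
X(z')=1+X(B_{z'}^+)+N^{1/2}t(z')
$$
has a bounded eighteenth moment. Lemma A.4 gives $A\le C(N^{-1/2}X+e+\beta)(z')$ for every $z'\in B_{z^*}$. Averaging over $z'$ and using (A.7), we get $|u(z)|\le C\mathcal T(N^{-1/2}X+e+\beta)(z)$.

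*Peaks with $A>\delta$.* Alternative (ii) is excluded by the choice of $\varrho_0$. Let $b\ge\bar h$ be the power of $2$ with $\varrho(A)\le b<2\varrho(A)$. Choose $y\in b\mathbb Z\cap\mathbb I$ within distance $b$ of $z^*$. By Lemma A.4, for a fixed small $c$ the pair $(y,b)$ is of at least one of two types.

1. Some $Z_i\in B(y,2b)$ has $|\epsilon_i|\ge cnb$.
2. Either $X(B(y,2b))\ge c(nb)^{1/2}$, or $(Q,\delta/4)$ is deficient for some $Q\subset B(y,2b)$ with $|Q|\ge c_0b/2$.

Define $D(z)$ as the maximum of $(b/\bar h)^{2m}2^{-|z-y|/b}$ over all pairs of either type, with $b\in[\bar h,1/8]$ a power of $2$ and $y\in b\mathbb Z\cap\mathbb I$. Then (A.7) gives $|u(z)|\le CD(z)$.

Each pair contributes at most $Cb(b/\bar h)^{4m}$ to $\int D^2$. Observation $i$ creates at most five pairs of type 1 for each $b\le|\epsilon_i|/(cn)$. Summing the geometric series gives the first term in (A.6). By Lemma A.1, the total contribution $D'_{\bar h}$ of type 2 satisfies
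$$
ED'_{\bar h}\le C\sum_{b\ge\bar h}(b/\bar h)^{4m}(nb)^{-j_0}\le CN^{-j_0}.
$$
Summing over $\bar h$ proves the rest of (A.6).

Finally, apply Lemma A.3 with $\varrho=2\bar h$. This yields (A.5), since $U$ changes by at most a constant factor over distance $2\bar h$, and $B(z,2\bar h)\subset B_{z'}^+$ for $z'\in B_z$. ∎

### A.3. Proofs of Theorem 3.2 and Corollary 3.3

For functions $f,v$ on $B_z$, let $\mathbb G_z(f,v)$ be the centered version of
$$
N^{-1/2}\sum_{Z_i\in B_z}\{\psi_i(f(Z_i))-\epsilon_i\}v(Z_i).
$$
Set $\nu=1$ if $\alpha<1$, and $\nu=2$ if $\alpha=1$.

**Lemma A.6.** *There is a local field $\Omega\ge1$, with bounded moments of every order, such that*
$$
|\mathbb G_z(f,v)|\le Cr^\alpha\{\Omega(z)+(|f|_z/r)^\nu\}\qquad\text{if }|f|_z<\delta/2,\ |v|_z\le1.
$$

*Proof.* We use two known facts. First, a ball of $H^m[0,1]$ has sup-norm entropy $O(\varepsilon^{-1/m})$ [2]. Second, for a class with envelope $F$ and $q\ge2$, the supremum of the empirical process has $L_q$ norm at most
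$$
C_q\Big[\int_0^{\|F\|_2}\{1+\log N_{[\,]}(\varepsilon)\}^{1/2}d\varepsilon+n^{1/q-1/2}\|F\|_q\Big],
$$
where $N_{[\,]}$ counts $L_2$ brackets [18, Theorems 2.14.2 and 2.14.5].

Let $N^{-1/2}\le t\le\delta$, and consider the summands indexed by $|f|_z\le t$ and $|v|_z\le1$. They have envelope $F=\{\psi(-t)-\psi(t)\}1(Z\in B_z)$, and $EF^q\le C_q\bar ht^{2\alpha}$. Approximate $f$ within $\varepsilon^{1/\alpha}t$ and $v$ within $\varepsilon$ in sup norm. By monotonicity and B.1(c), this produces brackets with
$$
\log N_{[\,]}(C\varepsilon\bar h^{1/2}t^\alpha)\le C\varepsilon^{-1/(\alpha m)}.\tag{A.8}
$$
The entropy integral converges because $2\alpha m>1$. So $\Omega_t=t^{-\alpha}\sup|\mathbb G_z(f,v)|$ has $L_q$ norm at most $C_q\{1+(Nt^{2\alpha})^{1/q-1/2}\}\le2C_q$.

Fix $\alpha'\in(\alpha,\nu)$ and put
$$
\Omega(z)=1+\sum_{l\ge0:\,2^lr\le\delta}\{2^{-l(\alpha'-\alpha)}\Omega_{2^lr}\}^{\nu/(\nu-\alpha')}.
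$$
All its moments are bounded. Young's inequality gives $2^{l\alpha}\Omega_{2^lr}\le2^{l\nu}+\Omega(z)$. Take the least $l\ge0$ with $2^lr\ge|f|_z$. ∎

**Proof of Theorem 3.2.** Define the local dual norm
$$
|f|_z^*=\bar h^{-1}\sup\{|\langle f,v\rangle|:v\in\mathcal H,\ v=0\text{ off }B_z,\ |v|_z\le1\}.
$$
Let $\chi\ge0$ be a smooth even function supported in $[-1/2,1/2]$, with integral one. For $b\in[\bar h/2,2\bar h]$ put
$$
\chi_z(x)=\chi\{(x-z)/b\}\Big/\int_{\mathbb I}\chi\{(x-y)/b\}\,dy.
$$
Then $\int\chi_z\,dz=1$. By Leibniz's rule and (A.1),
$$
\|f\|^2=\int\langle f,\chi_zf\rangle\,dz,\qquad|\langle f,\chi_zf\rangle|\le C|f|_z^*|f|_z,\qquad\int|f|_z^2\,dz\le C\|f\|^2.\tag{A.9}
$$
Consequently $\|f\|^2\le C\int(|f|_z^*)^2dz$, and it suffices to bound $|R|_z^*$ on $\mathcal E_n$.

Suppose first that $U(z)<\delta/2$. For every $\varepsilon>0$,
$$
0\le\widehat\psi_i-\psi_i(u(Z_i))\le\psi_i(u(Z_i)-\varepsilon)-\psi_i(u(Z_i)).\tag{A.10}
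$$
For small $\varepsilon$, the sum of the right side over $Z_i\in B_z$, divided by $N$, equals
$$
N^{-1/2}\{\mathbb G_z(u-\varepsilon,1)-\mathbb G_z(u,1)\}+O(\varepsilon^\alpha).
$$
Let $\varepsilon\downarrow0$. Then (A.4), B.1(b) and Lemma A.6 give
$$
|R|_z^*\le CN^{-1/2}r^\alpha\{\Omega+(U/r)^\nu\}+CC_\ell U^2.
$$
In this case we also have $D^2\le CD$.

Suppose next that $U(z)\ge\delta/2$. The definition of $R$, (A.2) and (A.5) give $|R|_z^*\le CU$. Since $\sup\beta\le C\bar h^{m-1/2}\to0$, the largest of $N^{-1/2}\mathcal TX$, $\mathcal Te$ and $D$ is at least $cU\ge c'$. Therefore
$$
|R|_z^*\le C\{(N^{-1/2}\mathcal TX)^3+(\mathcal Te)^2+D\}.
$$

Using $N^{-1/2}\le r\le1$, we find that in both cases
$$
\begin{gathered}
|R|_z^*\le Cb_h\Xi(z)+C\{(\mathcal Te)^2+D\}(z),\\
\Xi=\Omega+(\mathcal TX)^3+(\mathcal T\beta/r)^2+N^{1/2}\mathcal Te.
\end{gathered}\tag{A.11}
$$
Lemma A.2, applied to the powers of $2$, gives
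$$
\max_{\bar h}\int(\Omega^3+X^9)\le C+o_P(1).\tag{A.12}
$$
Directly from the definition of $e$,
$$
N\int e^2\le\frac Cn\sum_i\epsilon_i^2,\qquad\int e^4\le C\bar h\sum_i(\epsilon_i/N)^4.
$$
Also $\int\beta^4\le C\bar h^{4s}$. This follows from Jensen's inequality if $s=m$, and otherwise from $\sup\beta^2\le C\bar h^{2m-1}$ and $\int\beta^2\le C\bar h^{2m}$.

Squaring (A.11), integrating and using (A.6) proves the first claim. If $E|\epsilon|^{4m+1}<\infty$, the law of large numbers gives $\Delta_h\le C(nh)^{-3/2}\le Cb_h$ for all $h\in\mathcal A_n$, with probability tending to one. ∎

**Proof of Corollary 3.3.** Since $2s>m$, we have $b_h=o\{(nh)^{-1/2}+h^m\}$ uniformly. With $N_1=nh_{1n}$,
$$
\sup_{h\in\mathcal A_n}nh\Delta_h^2\le\frac1n\sum_i\epsilon_i^2\min(1,\epsilon_i^2/N_1^2)+\frac2{nN_1^{4m-1}}\sum_i|\epsilon_i|^{4m+1}.
$$
The mean of the first term tends to zero by dominated convergence. If $p=4m+1$, the second term is $O_P(N_1^{1-4m})$. If $p<4m+1$, then $\max_i|\epsilon_i|=o_P(n^{1/p})$ and $\sum_i|\epsilon_i|^p=O_P(n)$. The second term is then $o_P\{(n^{\theta_p}/N_1)^{4m-1}\}$. ∎

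### A.4. Proof of Theorem 3.4

Let $b$ be the smallest element of $\{j^{-2}:j\ge1\}$ with $b\ge h$, and put $\widetilde N=nb$. This grid is summable, and $b/h\to1$ uniformly on $\mathcal A_n$.

*Step 1: the local limit of the data.* Put $x_i=(Z_i-z)/b$. Let $f,v$ range over a closed ball of $H^m[-L,L]$, extended by zero. Define
$$
\mathbb W_n(v)=\widetilde N^{-1/2}\sum_i\epsilon_iv(x_i),
$$
and let $\mathbb B_n(f,v)$ be the centered version of
$$
\widetilde N^{(\alpha-1)/2}\sum_i\{\psi_i(\widetilde N^{-1/2}f(x_i))-\epsilon_i\}v(x_i).
$$
We consider these processes jointly over all integers $L$ and all integer radii. Points $z$ within $Lb$ of the boundary form a set of vanishing measure and are ignored.

We claim that, for almost every $z$ and any deterministic sequence $h\in\mathcal A_n$, the pair converges weakly, as bounded processes, to a centered Gaussian pair $(\mathbb W,\mathbb B)$. The limit has paths that are uniformly continuous in the sup norm of the indices. With coefficients evaluated at $z$, its covariances are
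$$
\begin{aligned}
E\,\mathbb W(v)\mathbb W(\tilde v)&=\pi\sigma^2\int v\tilde v,\qquad E\,\mathbb B(f,v)\mathbb W(\tilde v)=\pi\gamma\int fv\tilde v,\\
E\,\mathbb B(f,v)\mathbb B(\tilde f,\tilde v)&=\frac{\pi\tau}2\int v\tilde v\,\big(|f|^{2\alpha}+|\tilde f|^{2\alpha}-|f-\tilde f|^{2\alpha}\big).
\end{aligned}\tag{A.13}
$$

We apply the bracketing central limit theorem for classes depending on $n$ [18, Theorem 2.11.23]. On a totally bounded index set, it requires convergent covariances, asymptotic $L_2$ equicontinuity, entropy integrals that vanish uniformly at zero, and $L_2$-bounded envelopes satisfying the Lindeberg condition.

The covariances converge by B.2. Equicontinuity, the entropy condition and the $L_2$ bound follow from B.1 and the bracketing that gave (A.8). The last condition of B.2 is Lyapunov's condition for the envelope of $\mathbb B_n$. For $\mathbb W_n$, Lyapunov's condition holds at each Lebesgue point of the integrable function $E(|\epsilon|^3\mid Z=\cdot)$. This proves the claim.

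*Step 2: fixing the sample.* A bounded Lipschitz function of $(z,\mathbb W_n,\mathbb B_n)$ that involves finitely many balls is a local field at scale $b$. By Lemma A.2 and Step 1, its integral over $z$ converges in probability to the corresponding Gaussian expectation, uniformly over the grid. The limit law is separable, so countably many such functions determine weak convergence [18, Section 1.12].

Every subsequence therefore has a further subsequence along which all these convergences hold almost surely. We may require the same of the $o_P(1)$ terms in (A.6) and (A.12), of $1_{\mathcal E_n}\to1$, and of the law of large numbers for $|\epsilon_i|^{4m+1}$.

Fix such a sample path, an arbitrary sequence $h\in\mathcal A_n$, and arbitrary maximizers. It suffices to prove that $\widetilde N^{1+\alpha}\|R\|^2\to\kappa^2$. From now on the only randomness is $z$, taken uniform on $\mathbb I$, and
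$$
(z,\mathbb W_n,\mathbb B_n)\Rightarrow(z,\mathbb W,\mathbb B).
$$
The assumption on $h_{2n}$ gives $r\asymp N^{-1/2}$. So the proof of Theorem 3.2 gives $\widetilde N^{(1+\alpha)/2}\|R\|=O(1)$.

*Step 3: local inversion.* Let $f_n\in\mathcal H$ with $\|f_n\|=O(1)$. Put $f_{n,z}(x)=f_n(z+bx)$. For compactly supported $v\in H^m(\mathbb R)$, put
$$
\Lambda_{n,z}(v)=b^{-1}\langle f_n,v\{(\cdot-z)/b\}\rangle.
$$
Then $\Lambda_{n,z}=\mathcal L_nf_{n,z}$ as distributions, where $\mathcal L_n=w(z+b\,\cdot)+(-1)^m(h/b)^{2m}\partial^{2m}$. The coefficients converge locally uniformly to those of $\mathcal L=w(z)+(-1)^m\partial^{2m}$. The inverse of $\mathcal L$ is convolution with $k_z$, which is bounded from $H^{-m}(\mathbb R)$ to $H^m(\mathbb R)$.

Let $\eta_L$ be a smooth cutoff, equal to one on $[-L+1,L-1]$ and zero off $[-L,L]$, with derivatives bounded uniformly in $L$. Then
$$
\eta_Lf_{n,z}-k_z*(\eta_L\Lambda_{n,z})=k_z*\{\eta_L(\mathcal L-\mathcal L_n)f_{n,z}\}+k_z*([\mathcal L,\eta_L]f_{n,z}).
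$$
The commutator term is supported in $L-1\le|x|\le L$, and $k_z$ and its derivatives decay exponentially away from zero. On a fixed compact interval and for large $L$, the right side thus has $H^m$ norm at most
$$
\{o(1)+Ce^{-cL}\}\|f_{n,z}\|_{H^m[-L,L]}.
$$
Also $\int\|f_{n,z}\|^2_{H^m[-L,L]}dz\le CL$.

Suppose that $\Lambda_{n,z}\Rightarrow\Lambda$ in $H^{-m}_{\rm loc}$, jointly with $z$, and that $\Lambda$ is stationary given $z$. By Fatou's lemma its local norms have finite second moments, so $k_z*(\eta_L\Lambda)\to k_z*\Lambda$. Letting $n\to\infty$ and then $L\to\infty$, we obtain the joint convergence
$$
f_{n,z}\Rightarrow k_z*\Lambda\quad\text{in }H^m_{\rm loc}.\tag{A.14}
$$

*Step 4: the limits of $u$ and $R$.* Let $\xi=n^{-1}\sum_i\epsilon_iK_{Z_i}$. Then $|\xi|_z^*\le CM(B_z)/N\le C(N^{-1/2}X+e)(z)$, so $\widetilde N^{1/2}\|\xi\|=O(1)$. For $f_n=\widetilde N^{1/2}\xi$ we have $\Lambda_{n,z}=\mathbb W_n$.

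The bias satisfies $\|W_\lambda g_0\|=o(h^m)$. Indeed, for any $\phi\in C_c^\infty(0,1)$, integration by parts gives
$$
\lambda|J(g_0,v)|\le\big(h^m\|g_0^{(m)}-\phi\|_{L_2}+C_\phi h^{2m}\big)\|v\|.
$$
Hence $\widetilde N^{1/2}\|u-\xi\|\to0$, and (A.14) gives
$$
u_z:=\widetilde N^{1/2}u(z+b\,\cdot)\Rightarrow\mathsf G:=k_z*\mathbb W,
$$
jointly with $\mathbb B_n$. Given $z$, the process $\mathsf G$ is stationary Gaussian with covariance $\Sigma_z$.

Now take $f_n=\widetilde N^{(1+\alpha)/2}R$. By (A.4) and B.2,
$$
\Lambda_{n,z}(v)=\mathbb B_n(u_z,v)+\frac{\pi\mu}2\int u_z^2v+o(1).
$$
The error tends to zero in measure, uniformly over $H^m$-bounded sets of $v$ with fixed compact support. Here (A.10) bounds the contribution of $\widehat\psi_i-\psi_i(u(Z_i))$ by arbitrarily short increments of $\mathbb B_n(\cdot,1)$, which are negligible by asymptotic equicontinuity. The continuous mapping theorem gives $\Lambda_{n,z}\Rightarrow\Lambda$, where
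$$
\Lambda(v)=\mathbb B(\mathsf G,v)+\frac{\pi\mu}2\int\mathsf G^2v.
$$
Apply (A.14) again, and use the present $b$ in (A.9). This yields
$$
F_n(z):=\widetilde N^{1+\alpha}\langle R,\chi_zR\rangle=\Lambda_{n,z}(\chi f_{n,z})\Rightarrow F:=\Lambda\{\chi\,(k_z*\Lambda)\}.
$$

*Step 5: uniform integrability.* In (A.11), the term $(\mathcal Te)^2+D$ has $L_2$ norm $O(N^{-3/2})$, which is negligible. The family $\Xi^2$ is uniformly integrable on $\mathbb I$, for the following reasons.

- The fields $\Omega$ and $(\mathcal TX)^3$ are bounded in $L_3$, and $N^{1/2}\mathcal Te\to0$ in $L_4$.
- If $s=m$, then $(\mathcal T\beta/r)^4\le C\mathcal T(|g_0^{(m)}|^4)$. The right side is uniformly integrable, as one sees by splitting $|g_0^{(m)}|^4$ into a bounded part and a part with small integral.
- If $s=m-1/4$, then $\sup\beta^2=o(\bar h^{2m-1})$, so $\int(\beta/r)^4\to0$.

Thus $\widetilde N^{1+\alpha}(|R|_z^*)^2$ is uniformly integrable. By (A.9) and the Cauchy–Schwarz inequality, so is $F_n$. Hence
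$$
\widetilde N^{1+\alpha}\|R\|^2=\int F_n(z)\,dz\to EF.
$$

*Step 6: the constant.* Condition on $z$. We show that
$$
E\,\Lambda(v)\Lambda(\tilde v)=\varsigma_0\int v\tilde v+\iint v(x)\tilde v(y)\varsigma_1(x-y)\,dx\,dy,
$$
where $\varsigma_0=\pi\tau\Sigma(0)^\alpha E|\zeta|^{2\alpha}$ and
$$
\varsigma_1=\pi^2\big[\{\gamma k(0)+\mu\Sigma(0)/2\}^2+\gamma^2k^2+2\gamma\mu k\Sigma+\mu^2\Sigma^2/2\big].
$$
If $\alpha<1$, then $\mathbb B$ and $\mathsf G$ are independent, and the formula follows from (A.13) by conditioning on $\mathsf G$.

If $\alpha=1$, then (A.13) identifies $\mathbb B(f,v)$ with $\mathbb W'(fv)$. Here $\mathbb W'$ is a white noise of intensity $\pi\tau$, whose cross-intensity with $\mathbb W$ is $\pi\gamma$. Thus $\Lambda=\mathsf G\mathbb W'+\pi\mu\mathsf G^2/2$, and the cross-covariance of $\mathsf G$ and $\mathbb W'$ is $\pi\gamma k$. The claim follows from the formula for Gaussian fourth moments, applied to a mollification of $\mathbb W'$. Passing to the limit is justified because $\mathbb W'\in H^{-m}_{\rm loc}$, $\mathsf G\in H^m_{\rm loc}$ and $k$ is continuous.

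Let $\mathsf m$ be the spectral measure of the second-moment kernel $\varsigma_0\delta_0+\varsigma_1$, where $\delta_0$ is the point mass at zero. Since $\int\chi=1$ and $\int k=1/w$,
$$
E(F\mid z)=\int\frac{\mathsf m(d\omega)}{w+\omega^{2m}}=\varsigma_0k(0)+\int k\varsigma_1=\kappa_z^2.
$$
If $\tau\sigma^2>0$, then $\varsigma_0>0$. The bounded function $\varsigma_1$ cannot cancel the point mass, so $\mathsf m\ne0$ and $\kappa_z^2>0$. ∎

### A.5. Proofs for Section 4

In this subsection $N=nh$ and $S=S_{n,\lambda}(g_0)$.

**Proof of Theorem 4.1.** The bound on $S$ follows from Section 2.2. Call $i$ *isolated* if $h<Z_i<1-h$ and no other design point lies within $2h$ of $Z_i$. The variable $n^{-1}\sum_{i\text{ isolated}}\min(\epsilon_i^2,1)$ has mean at least $c(1-Ch)^{n-1}\ge c'$. Changing one observation changes at most five terms, so its variance is $O(1/n)$ by the Efron–Stein inequality. It therefore exceeds $c'/2$ with probability tending to one.

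For isolated $i$, let $|\cdot|_i$ be the local norm at scale $h$ on $B_i=B(Z_i,h)$. Let $\phi$ be a smooth bump of width $h$, supported in $B_i$, with $\phi(Z_i)=1$. Then $\epsilon_i/n=\langle u-R+W_\lambda g_0,\phi\rangle$. Integrating by parts in $J(u,\phi)$ gives
$$
(\epsilon_i/N)^2\le C\Big(h^{-1}\int_{B_i}u^2+|R|_i^2+|W_\lambda g_0|_i^2\Big).
$$
Next take a smooth $0\le\eta\le1$, supported in $B_i$ and vanishing at $Z_i$, that equals one except on a subset of $B_i$ of length $\varepsilon h$. By (A.4), $V(u,\eta u)=\langle R,\eta u\rangle$. Hence
$$
h^{-1}\int_{B_i}u^2\le C_\varepsilon|R|_i|u|_i+\varepsilon|u|_i^2\le C_\varepsilon'|R|_i^2+2\varepsilon|u|_i^2.
$$
The intervals $B_i$ are disjoint. Summing over $i$, multiplying by $Nh$ and using $u=S+R$, we obtain
$$
\frac1n\sum_{i\text{ isolated}}\epsilon_i^2\le C_\varepsilon N\|R\|^2+C\varepsilon N\|S\|^2+CN\lambda.
$$
Here $N\|S\|^2=O_P(1)$ and $N\lambda\to0$. Taking $\varepsilon$ small proves the claim. ∎

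**Proof of Theorem 4.2.** Fix $\varepsilon>0$ and put $\varrho_i=\varepsilon|\epsilon_i|/n$. Indices with $|\epsilon_i|<4$ contribute $O(N^{-4m})$ to the left side of (4.1). Call any other index $i$ *dominant* if $\varrho_i<Z_i<1-\varrho_i$ and
$$
\sum_{j\ne i:\,|Z_j-Z_i|\le2\varrho_i}(|\epsilon_j|+1)\le|\epsilon_i|/2.
$$
Given the scores, Markov's inequality shows that $i$ fails to be dominant with probability at most $10\varepsilon n^{-1}\sum_j(|\epsilon_j|+1)$. Apply Markov's inequality once more. With probability at least $1-40\varepsilon$, the dominant indices carry at least half of $\sum_{|\epsilon_i|\ge4}|\epsilon_i|^{4m+1}$.

Let $0\le\phi\le1$ be smooth and supported in $[-1,1]$, with $\phi(0)=1$. For dominant $i$, put $v=\phi\{(\cdot-Z_i)/\varrho_i\}$. Since $\widehat\psi_j=\epsilon_j-\tanh u(Z_j)$, equation (A.3) gives
$$
\frac{|\epsilon_i|}{4n}\le\lambda|J(u,v)|=\lambda\Big|\int uv^{(2m)}\Big|\le C\lambda\varrho_i^{1/2-2m}\|u\|_{L_2(B(Z_i,\varrho_i))}.
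$$
That is,
$$
\int_{B(Z_i,\varrho_i)}u^2\ge c_\varepsilon h|\epsilon_i/N|^{4m+1}.
$$

Go through the dominant indices in decreasing order of $|\epsilon_i|$, keeping an index if its interval misses those already kept. Each discarded $j$ has $|Z_j-Z_i|\le2\varrho_i$ for some kept $i$, to which we assign it. By dominance, the indices assigned to $i$ satisfy $\sum_j|\epsilon_j|^{4m+1}\le|\epsilon_i|^{4m+1}$. Summing over the kept intervals gives
$$
h\sum_{i\text{ dominant}}|\epsilon_i/N|^{4m+1}\le C_\varepsilon\|u\|^2.
$$
Since $\|u-R\|^2=O_P(N^{-1})$, this proves (4.1).

For (i), $n^{-1}\sum_i|\epsilon_i|^{4m+1}\to\infty$ almost surely. The left side of (4.1) is $N^{-4m}$ times this average, so it diverges in probability if $N\to\infty$ slowly enough.

For (ii), choose $p'\in(p,4m+1)$ with $\theta_{p'}>\theta$, and a symmetric law of variance one with $P(|\epsilon|>x)\asymp x^{-p'}$. Then $n^{-1/p'}\max_i|\epsilon_i|$ is bounded away from zero in probability. So $N$ times the left side of (4.1) is at least of order $(n^{\theta_{p'}}/N)^{4m-1}$, which diverges. ∎
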